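\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\Cl}{\mathrm{Cl}}\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Def}{\mathrm{Def}}\newcommand{\Gov}{\mathrm{Gov}}\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cG}{\mathcal G}\newcommand{\cJ}{\mathcal J}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}\newcommand{\fz}{\mathfrak z}\newcommand{\fE}{\mathfrak E}\newcommand{\fL}{\mathfrak L}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Fact}{Fact}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{IntroTheo}{Theorem}
\newtheorem*{IntroCorollary}{Corollary}

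\begin{document}
\title{Sharp degree bounds in Ozaki's theorem, for every prime $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shafarevich's inequality bounds the deficiency of the $p$-class tower group of a number field by the $p$-rank of its unit group. We prove a converse, for every prime $p$ and over every base field $k_0$ of class number prime to $p$, in each $p$-power degree exceeding a constant times the $p$-class of the prescribed finite $p$-group $\Gamma$. The converse is exact if $\mu_p\not\subset k_0$, and exact up to a term of lower order if $\mu_p\subset k_0$. For $p=2$, the least degree of a field with tower group $\Gamma$ drops from $O((\#\Gamma)^2)$ to $O(\log^2\#\Gamma)$, and it is asymptotic to the deficiency when the $2$-class is small by comparison.
\end{abstract}
\maketitle

\section{Introduction}

Let $L_p(k)$ denote the maximal unramified pro-$p$ extension of a number field $k$. Ozaki \cite{Oz} showed that each finite $p$-group $\Gamma$ is the $p$-class tower group $\Gal(L_p(F)/F)$ of some number field $F$. Hajir, Maire and Ramakrishna \cite{HMR} found such an $F$ above any $k_0$ of class number prime to $p$, with $[F:k_0]\le p^2\#\Gamma$ if $\mu_p\not\subset k_0$ and $[F:k_0]\le p(\#\Gamma)^2$ if $\mu_p\subset k_0$. Maire and Sankara \cite{MS} added splitting conditions. Let $\tau_p(\Gamma)$ be the least possible value of $[F:\Q]$. For odd $p$, Kim \cite{Kim} recently proved $\tau_p(\Gamma)\ll_p p^{\ell}\log^2\#\Gamma$, where $\ell$ is the Frattini length of $\Gamma$, and $\tau_p((\Z/p)^m)\asymp_p m^2$.

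Put $h^i(\Gamma)=\dim H^i(\Gamma,\F_p)$ and $r(F)=r_1(F)+r_2(F)$. Let $\delta(F)$ be $1$ if $\mu_p\subset F$ and $0$ otherwise. The degree is bounded from below through Shafarevich's inequality \cite{Sh}:
\begin{equation}\label{eq:sh}
\Def(\Gamma):=h^2(\Gamma)-h^1(\Gamma)\le r(F)-1+\delta(F).
\end{equation}
We show that \eqref{eq:sh} is essentially the only restriction once the degree exceeds a fixed multiple of the $p$-class $c(\Gamma)$, the length of the lower $p$-central series. In comparison with \cite{HMR} and \cite{Kim}:
\begin{itemize}
\item The degree is linear in $\Def(\Gamma)$ and $c(\Gamma)$, with no exponential factor.
\item The coefficient of $\Def(\Gamma)$ is the one dictated by \eqref{eq:sh}.
\item Both statements hold when $\mu_p\subset k_0$, and in particular when $p=2$.
\end{itemize}

Our main result is:

\begin{IntroTheo}
Let $p$ be any prime and $k_0$ a number field of class number prime to $p$. There is a constant $C=C(p,k_0)$ with the following property. Let $\Gamma\ne1$ be a finite $p$-group and let $n\ge C\,c(\Gamma)$ be a power of $p$.
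\begin{itemize}
\item If $\mu_p\not\subset k_0$, then $\Gamma$ is the $p$-class tower group of an extension $F/k_0$ of degree $n$ if and only if
$$\Def(\Gamma)\le n\,r(k_0)-1.$$
\item If $\mu_p\subset k_0$, then $\Def(\Gamma)\le n\,r(k_0)$ is necessary for such an $F$ to exist, and
$$\Def(\Gamma)\le n\,r(k_0)-1-p\,(h^1(\Gamma)+1)$$
is sufficient.
\end{itemize}
Under the sufficient conditions there are infinitely many such $F/k_0$ which split at the infinite places and ramify at no more than $C(h^1(\Gamma)+c(\Gamma)+\log n)$ primes, all tame and prime to $p$.
\end{IntroTheo}

The extra term in the second case is of lower order, because the Golod--Shafarevich inequality $h^2>(h^1)^2/4$ gives
\begin{equation}\label{eq:gs}
h^1(\Gamma)<2+2\sqrt{\Def(\Gamma)+1}.
\end{equation}

\begin{IntroCorollary}
Let $\Gamma\neq1$ be a finite $p$-group.
\begin{enumerate}
\item For every $p$ we have $\Def(\Gamma)\le\tau_p(\Gamma)\ll_p\Def(\Gamma)+c(\Gamma)\ll\log^2\#\Gamma$.
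\item If $p$ is odd and $\Def(\Gamma)+1$ is a power of $p$ which is at least $C(p,\Q)c(\Gamma)$, then $\tau_p(\Gamma)=\Def(\Gamma)+1$.
\item If $p<10^9$ or $p\not\equiv\pm1\bmod 32$, then for every $\epsilon>0$
$$\Def(\Gamma)\le\tau_p(\Gamma)\le(1+\epsilon)\Def(\Gamma)+O_{p,\epsilon}(c(\Gamma)).$$
For example, $\tau_p((\Z/p)^m)\sim m^2/2$.
\end{enumerate}
The upper bounds are achieved by totally real fields.
\end{IntroCorollary}

One would like $\tau_p(\Gamma)=\Def(\Gamma)+O_p(1)$ for all $\Gamma$, and we do not prove this. Our method needs a number of ramified primes proportional to $c(\Gamma)$, and this forces the hypothesis $n\ge C\,c(\Gamma)$. We also do not know the exact threshold when $\mu_p\subset k_0$.

\smallskip
Here is the plan of the proof. The constructions of \cite{Oz,HMR,Kim} climb a normal series of $\Gamma$ and enlarge the base field at each step. We first pass to a field $k$ with many units and class number prime to $p$ (Proposition~\ref{prop:base}). We then obtain all of $\Gamma$ from one non-Galois extension $F/k$, of degree $p$ if $p$ is odd and of degree $4$ if $p=2$. This is an embedding problem for a subgroup of a wreath product, with prescribed behavior at every place.

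To solve it we need primes $q_1,\dots,q_t$ whose Frobenius elements, written as words in inertia generators, take prescribed values in a finite $p$-group. Chebotarev's theorem controls the terms of these words in which no prime is repeated. It says nothing about the other terms. Theorem~\ref{th:correct} shows that each uncontrolled term can be cancelled by terms involving more primes, and Theorem~\ref{th:realize} deduces that the primes exist. The difficulty is that every cancellation must respect the reciprocity law, which is a real constraint when $\mu_p\subset k$. We therefore write this law as an exact identity in a free group. Theorem~\ref{th:tower} then chooses the values so that the tower stops at $\Gamma$.

\smallskip
Several ideas come from elsewhere.
\begin{itemize}
\item Presentations by local relations are due to Koch \cite{Ko}. The analogy with links and Milnor invariants, from which we take our vocabulary, is explained in \cite{Mo}. We use the cyclotomic character as Labute does in \cite{La}.
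\item Varying primes in a product set, so that only a top multilinear term has to be governed, is Smith's idea \cite{Sm}. The estimate we use is the discrepancy bound for cylinder intersections from communication complexity; cf.\ \cite{BNS}.
\item The generators of the kernel of the Lie bracket in Lemma~\ref{lem:key} are Levine's \cite{Le}. The last case of that lemma imitates the construction of the Whitehead link by banding together two of the Borromean rings; cf.\ \cite{CST}.
\end{itemize}

\medskip
{\bf Notations}

$\bullet$ Real places stay real in unramified extensions. $\Cl_L$ is the class group of $L$, and $V_L=\{x\in L^\times:(x)\text{ is a $p$th power}\}/L^{\times p}$, an extension of $\Cl_L[p]$ by $\mathcal O_L^\times/p$. The governing field is $\Gov(L)=L(\mu_p,\sqrt[p]{V_L})$.

$\bullet$ Subgroups of pro-$p$ groups are closed, and generation is topological. We write $\overline P$ for the Frattini quotient of $P$, $\gamma_\ell$ for the lower central series, $\nc{g}$ for a normal closure, ${}^ab=aba^{-1}$ and $[a,b]=aba^{-1}b^{-1}$.

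$\bullet$ A surjection of pro-$p$ groups is \emph{minimal} if it is bijective on Frattini quotients. The \emph{linear part} of $\sum u_gg\in\Z_p[[P]]$ is $\sum u_g\bar g\in\overline P$.

$\bullet$ $Q=p$ if $p$ is odd and $Q=4$ if $p=2$. The group $\Delta_1=\F_Q^\times$ acts on the additive group $V=\F_Q$, and $\sigma$ is the element $1\in V$.

\section{Tools for the proof}

\subsection{Free groups with operators}
Let $\Delta$ be a finite abelian group of order prime to $p$, and let $\omega:\Delta\to\Z_p^\times$ be a character with idempotent $e_\omega$. A \emph{$\Delta$-group} is a pro-$p$ group with an action of $\Delta$. It is \emph{free} if it is free of finite rank as a pro-$p$ group. The following is a standard consequence of the Schur--Zassenhaus theorem.

\begin{Fact}\label{f:proj}
Free $\Delta$-groups are projective among $\Delta$-groups. Every finite $\F_p[\Delta]$-module is the Frattini quotient of one. Hence a decomposition of the abelianization of a free $\Delta$-group into $\Delta$-modules lifts to a free product decomposition.
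\end{Fact}

For a finite set $I$, let $P_I$ be the free $\Delta$-group with basis the \emph{letters} $sx_i$ ($s\in\Delta$, $i\in I$). The orbit of $x_i$ is the \emph{strand} $i$. To \emph{delete} a strand is to set its letters equal to $1$, and $\pr_J$ deletes the strands outside $J$. A commutator in the letters is \emph{multilinear} if its entries lie in distinct strands.

Call $g$ an \emph{$\omega$-element} if $sg=g^{\omega(s)}$ for all $s\in\Delta$. Fix an $\omega$-element $x_1^\natural\in P_{\{1\}}$ with image $e_\omega x_1$ in the abelianization. For $g$ in any $\Delta$-group, let $g^\natural$ be the image of $x_1^\natural$ under $x_1\mapsto g$. This operation commutes with $\Delta$-maps, fixes $\omega$-elements, and equals $e_\omega$ on abelian $\Delta$-groups.

\begin{Fact}\label{f:comm}
In a free pro-$p$ group with a given finite basis:
\begin{enumerate}
\item Fix disjoint blocks of basis elements. The group of elements of $\gamma_\ell$ that die when any one block is deleted is generated by the commutators $[z_1,[z_2,\dots,[z_{l-1},z_l]]]$ in basis elements which involve every block and have $l\ge\ell$. One may require $z_l$ to lie in the first block.
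\item If $A$ is a normal subgroup and $B$ is a commutator with entries $z_1,\dots,z_l$, then
$$[A,\nc B]\subset\prod_a\Big[A\cap\bigcap_{b\ne a}\nc{z_b},\ \nc{z_a}\Big].$$
\end{enumerate}
\end{Fact}
The first part follows by taking successive leading terms in the free Lie algebra $\bigoplus\gamma_\ell/\gamma_{\ell+1}$. The second follows from the three subgroups lemma.

\subsection{A preliminary base change}
Fix a prime $\ell_0\equiv1\bmod 2(Q-1)$ unramified in $k_0(\mu_p)$. Let $K_0$ be the real subfield of degree $Q-1$ of $\Q(\mu_{\ell_0})$. For $k/k_0$ of $p$-power degree, put $K_1=kK_0$ and $K=K_1(\mu_p)$. From now on
$$\Delta=\Gal(K/k)=\Delta_1\times\Delta_2,\qquad\Delta_2=\Gal(k(\mu_p)/k),$$
and $\omega$ is the Teichm\"uller character. Let $\rho(k)$ be the $p$-rank of $\Cl_{K_1}$. The infinite places split in $K_1/k$, so the unit theorem gives
\begin{equation}\label{eq:units}
\mathcal O_{K_1}^\times/p\ \oplus\ \F_p\simeq\F_p[\Delta_1]^{r(k)}\oplus\F_p^{\delta(k)}.
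\end{equation}

\begin{prop}\label{prop:base}
There are a constant $\rho_0$ and a tower $k_0\subset k_1\subset\cdots$ of $\Z/p$-extensions such that each $k_j$ has class number prime to $p$ and $\rho(k_j)\le\rho_0$. Each step is ramified at no more than $\rho_0$ places, all finite and prime to $p$.
\end{prop}
\begin{proof}
Suppose $k=k_j$ is constructed, and put $r=r(k)$. For a simple $\F_p[\Delta_1]$-module $A$, let $m_A$ be its multiplicity in $\Cl_{K_1}/p$. This is $0$ for trivial $A$. Put $m=\max m_A$ and $b=\min(r,\max(m,1))$.

Let $H/K_1$ be the class field of $\Cl_{K_1}/p$. The group $\Gal(H\,\Gov(K_1)/K)$ maps onto $\Cl_{K_1}/p$ and onto $\Gal(\Gov(K_1)/K)$. We choose $b$ of its elements, one isotypic component at a time. For nontrivial $A$, we ask that they generate $A^{\min(b,m_A)}$ in the first quotient and $A^b$ in the second. This is possible by \eqref{eq:units}, since a vector space is not the union of two proper subspaces. For trivial $A$, we ask that their only relation in the second quotient be that their sum is zero. Choose $b$ primes of $k$, split in $K$ and prime to $p$, with these Frobenius elements.

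The number of independent $\Z/p$-characters gained by allowing tame ramification at a set of primes equals the number of relations among their Frobenius elements in the governing field \cite[Fact 2]{HMR}. So exactly one is gained, both over $k$ and over $K_1$. It defines $k'/k$, ramified at all $b$ primes. Put $K_1'=K_1k'$.

The coinvariants of $\Cl_{K_1'}/p$ under $\Gal(K_1'/K_1)$ correspond to an abelian extension of $K_1$. It is elementary, since an inertia group splits off, so it is $HK_1'$. Thus the coinvariants are $\Cl_{K_1}/p$. The classes of the ramified primes are invariant, and generate $A^u$ in the $A$-part of the coinvariants, where $u=\min(b,m_A)$. Nakayama's lemma gives
$$m_A'\le u+p(m_A-u)$$
for the new multiplicities. In particular $k'$ has class number prime to $p$. If $m>r$, then $m'/r(k')\le m/r-(1-1/p)$. If $m\le r$, then $m'\le m$. So $m$ stays bounded along the tower.
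\end{proof}

\subsection{Presentations and the reciprocity law}
Fix $k=k_j$. Let $\Sigma$ be a finite set of places of $k$, containing those above $p\ell_0\infty$, such that the primes above $\Sigma$ generate $\Cl_K$. The letter $S$ denotes a finite ordered set of primes of $k$ outside $\Sigma$ which split completely in $K$. Let $\cG_S$ be the Galois group of the maximal pro-$p$ extension of $K$ unramified outside $\Sigma\cup S$. We lift $\Delta$ to $\Gal(K(p)/k)$, where $K(p)$ is the maximal pro-$p$ extension of $K$, so that $\cG_S$ is a $\Delta$-group.

Let $\kappa$ be the cyclotomic character, and identify $\mu=\mu_{p^\infty}$ with $\Q_p/\Z_p$ as a group. For a normal subgroup $\fn\subset\ker\kappa$ of a group $\Phi$ on which $\kappa$ is defined, put
$$\fn^\kappa=\langle\,zgz^{-1}g^{-\kappa(z)}:z\in\Phi,\ g\in\fn\,\rangle.$$
Then $\fn/\fn^\kappa$ is dual to $\Hom_\Phi(\fn,\mu)$.

For $v\in\Sigma\cup S$, let $\Delta_v$ be the decomposition group, $w$ a place of $K$ above $v$, and $G_w=\Gal(K_w(p)/K_w)$. Choose the embedding of $K(p)$ in $K_w(p)$ so that $G_w\to\Gal(K(p)/K)$ is $\Delta_v$-equivariant. Let $D_w\to G_w$ be a minimal free $\Delta_v$-cover, with kernel $R_w$. By duality there is $r_w\in R_w$ such that, for every $f\in\Hom_{D_w}(R_w,\mu)$, the transgression of $f$ has local invariant $f(r_w)$. It generates $R_w$ as a normal subgroup. By transport of structure and Fact~\ref{f:proj} we may take it to be an $\omega$-element for $\Delta_v$. Changing the embedding by a $\Delta_v$-fixed element of $\ker\kappa$ does not affect $r_w$.

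Let $\Psi_v$ be the free $\Delta$-group induced from $D_w$, a free product of $[\Delta:\Delta_v]$ copies of $D_w$. Put $r_v=r_w^{[\Delta:\Delta_v]}$. For $v=q\in S$, the group $D_w$ is free on an inertia generator $x_q$ and a Frobenius $y_q$. Replacing $x_q$ by a unit power, we may take
$$r_q=y_qx_qy_q^{-1}x_q^{-Nq}.$$
Let $\Psi_S$ be the free product of the $\Psi_v$ for $v\in\Sigma\cup S$. The embeddings give a \emph{decomposition map} $\Psi_S\to\cG_S$. Define
$$\Omega_\emptyset=\Big(\prod_{v\in\Sigma}r_v\Big)^\natural,\qquad\Omega_{S\cup\{q\}}=(\Omega_Sr_q)^\natural\quad\text{for $q$ later than all of $S$}.$$

\begin{Fact}\label{f:arith}
\begin{enumerate}
\item The decomposition map is onto. The rank of $\cG_S$ is the number of places of $K$ above $\Sigma\cup S$, and the rank of $\Psi_S$ is twice that. Also $H^3(\cG_S,\mu)=0$.
\item As $\theta$ runs over a basis of $\Psi_S$, the Fox derivatives $\partial\Omega_S/\partial\theta$ are killed by $\kappa$, and their linear parts form a basis of $\overline\Psi_S$.
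\item Let $\Phi\to\cG_S$ be a minimal free $\Delta$-cover with kernel $R$, and let the $\Delta$-map $\lambda:\Psi_S\to\Phi$ lift the decomposition map. Then the $s\lambda(r_v)$ generate $R$ as a normal subgroup, and $\lambda(\Omega_S)\in R^\kappa$.
\end{enumerate}
\end{Fact}
\begin{proof}
(1) The surjectivity and the ranks come from class field theory and Kummer theory. By \cite[10.4.8]{NSW}, $\cG_S$ has the same cohomology with coefficients in $\mu_p$ or $\mu$ as the full Galois group with restricted ramification. By Poitou--Tate, $H^3(\cG_S,\mu)$ is then a sum, over the real places, of groups $H^3(\Z/2,\mu)=\mu/2\mu=0$.

(2) By Kummer theory and minimality, every homomorphism $D_w\to\mu_p$ lifts to a cocycle $G_w\to\Z_p(1)$. By Nakayama's lemma every cocycle $D_w\to\Z_p(1)$ therefore kills $R_w$. This is the first claim. The matrix of linear parts is block diagonal, and its blocks are nonzero multiples of the matrices of the local cup products \cite[3.9.13]{NSW}. These are invertible by local duality.

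(3) The first claim holds because $H^2(\cG_S,\mu_p)$ injects into the sum of the local Brauer groups. For $f\in\Hom_\Phi(R,\mu)$, the local invariants of the transgression of $f$ have sum $\sum_vf(e_\omega\lambda(r_v))=f(\lambda(\Omega_S))$. This vanishes by the reciprocity law.
\end{proof}

We now turn the congruence in (3) into an equality.

\begin{lemm}\label{lem:exact}
Let $\lambda:\Psi_S\to\Phi$ be a surjective $\Delta$-map through which $\kappa$ factors. Let $\fn\subset\ker\kappa$ be a normal $\Delta$-subgroup of $\Phi$ contained in the Frattini subgroup. If $\lambda(\Omega_S)\in\fn^\kappa$, then some $\Delta$-map $\lambda'\equiv\lambda\bmod\fn$ has $\lambda'(\Omega_S)=1$.
\end{lemm}
\begin{proof}
Put $\fn_1=\fn^p[\fn,\Phi]$. It suffices to achieve $\lambda'(\Omega_S)\in\fn_1^\kappa$, since we can then iterate and pass to the limit. By projectivity we may assume $\fn_1^\kappa=1$.

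For $z\in\Phi$ and $g\in\fn$, the element $b(z,g)=zgz^{-1}g^{-\kappa(z)}$ lies in $\fn_1$, which is central in $\fn$. We have $b(z,g)^p=b(z,g^p)=1$, so $b(z,g)$ is central in $\Phi$ and multiplicative in $z$. Thus $b(z,g)=1$ for $z$ in the Frattini subgroup. It follows that $\fn$ is abelian and $b$ is bilinear. If $u\in\Z_p[[\Phi]]$ is killed by $\kappa$ and has linear part $\bar u$, then $u\cdot g=b(\bar u,g)$.

Multiplying $\lambda$ by a cocycle $a:\Psi_S\to\fn$ multiplies $\lambda(\Omega_S)$ by
$$a(\Omega_S)=\sum_\theta\lambda(\partial\Omega_S/\partial\theta)\,a(\theta).$$
By Fact~\ref{f:arith}(2), this can be any element of $\fn^\kappa$. Averaging $a$ over $\Delta$ replaces $a(\Omega_S)$ by $e_\omega a(\Omega_S)$. This suffices, as $\lambda(\Omega_S)$ is an $\omega$-element.
\end{proof}

Fix a free $\Delta$-factor $\Phi_0$ of $\Psi_\emptyset$ which maps minimally onto $\cG_\emptyset$. Put $\Phi_S=\Phi_0*P_S\subset\Psi_S$.

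\begin{Definition}
A \emph{presentation} for $S$ is a $\Delta$-retraction $\lambda:\Psi_S\to\Phi_S$ with $\lambda(\Omega_S)=1$, together with a minimal $\Delta$-surjection $\pi:\Phi_S\to\cG_S$ such that $\pi\lambda$ is a decomposition map.
\end{Definition}

For $J\subset S$, the map $\lambda_J=\pr_J\circ\lambda|_{\Psi_J}$ gives a presentation for $J$. There is a presentation $\lambda_\emptyset$ for the empty set: apply Lemma~\ref{lem:exact} with $\fn=R$, and compose with the inverse of the automorphism $\lambda'|_{\Phi_0}$. We fix it, and write
$$\Psi_\emptyset=\Phi_0*\Theta,\qquad\lambda_\emptyset(\Theta)=1.$$
The free $\Delta$-groups $\Theta$ and $\Phi_0$ have the same rank.

\begin{prop}\label{prop:add}
Let $\lambda$ be a presentation for $S$ and let $y\in\Phi_S$. There are a prime $q$ and a presentation $\lambda'$ for $S'=S\cup\{q\}$ such that $\lambda'_S=\lambda$ and $\pr_S\lambda'(y_q)$ is as close to $y$ as we wish.
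\end{prop}
\begin{proof}
By Chebotarev's theorem, choose $q$ with Frobenius $\pi(y')$ in $\cG_S$ for some $y'$ close to $y$. Lift $\pi$ to $\pi':\Phi_{S'}\to\cG_{S'}$, sending $x_q$ to the inertia generator. This map is onto, and it is minimal by Fact~\ref{f:arith}(1). Let $R,R'$ be the kernels of $\pi,\pi'$. Put $X=\ker\pr_S$ and $\fn=R'\cap X$.

As $\Phi_{S'}$ maps onto $\Phi_S\times_{\cG_S}\cG_{S'}$, we can lift the decomposition map to $\lambda'$ with $\lambda'(x_q)=x_q$, $\lambda'_S=\lambda$ and $\pr_S\lambda'(y_q)=y'$. Then $\lambda'(\Omega_{S'})\in R'^\kappa\cap X$.

The group $R'/[X,R']$ is a central extension of the free pro-$p$ group $R$. Hence
$$0\to\fn/[X,R']\to(R'/[X,R'])^{ab}\to R^{ab}\to0$$
is an exact sequence of $\cG_S$-modules. Now $H_1(\cG_S,R^{ab}(-1))=H_3(\cG_S,\Z_p(-1))=0$ by Fact~\ref{f:arith}(1). Twisting and taking coinvariants gives $R'^\kappa\cap X=\fn^\kappa[X,R']$.

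The commutator map $X\times R'\to\fn/\fn^\kappa$ is bilinear. By Fact~\ref{f:arith}(3), the class of $\lambda'(\Omega_{S'})$ in $\fn/\fn^\kappa$ is therefore $e_\omega\sum_v[g_v,\lambda'(r_v)]$ for some $g_v\in X$. Since $r_v$ is an $\omega$-element for $\Delta_v$, we may take $g_v$ fixed by $\Delta_v$. Conjugate $\lambda'|_{D_w}$ by $g_v^{-1}$, which amounts to changing the embedding at $v$. We now have $\lambda'(\Omega_{S'})\in\fn^\kappa$, and Lemma~\ref{lem:exact} makes this element trivial.

Finally, $\alpha=\lambda'|_{\Phi_{S'}}$ is an automorphism which preserves $X$ and is the identity modulo $X$. Replace $(\lambda',\pi')$ by $(\alpha^{-1}\lambda',\pi'\alpha)$. None of these steps changes $\lambda'$ modulo $X$.
\end{proof}

\subsection{Links}
Let $I=\{1,\dots,t\}$. Define $\Psi_I$, $\Phi_I$ and $\Omega_I$ as above, using $r_i=[y_i,x_i]$. This is the limit of the preceding situation as $Nq\to1$ in $\Z_p$.

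\begin{Definition}
A \emph{full link} on $I$ is a $\Delta$-retraction $\lambda:\Psi_I\to\Phi_I$ which kills $\Omega_I$ and induces $\lambda_\emptyset$. A \emph{link} is a $\Delta$-retraction $\nu:\Psi_I\to P_I$ which kills $\Omega_I$ and $\Phi_0$.
\end{Definition}

Both are determined by their values on $\Theta$ and on the $y_i$. Killing $\Phi_0$ turns a full link $\lambda$ into a link $\lambda^\circ$. The restrictions $\lambda_J$ and $\nu_J$ are defined as for presentations.

\begin{lemm}\label{lem:absorb}
Let $\fb_i$ $(i\in I)$ be normal $\Delta$-subgroups of $P_I$. Let $\fE$ be generated by the $[sx_i,b]$ with $b\in\fb_i$, and assume $\fE\subset\fb_i$ for all $i$. Suppose $\nu$ satisfies the definition of a link, except that we only have $\nu(\Omega_I)\in\fE$. Then $\nu$ becomes a link after each $\nu(y_i)$ is multiplied by a suitable element of $\fb_i$.
\end{lemm}
\begin{proof}
The hypothesis implies that $\fE$ is normal. Multiplying $\nu(y_i)$ by $b_i\in\fb_i$ changes $\nu(\Omega_I)$ by $e_\omega\sum[b_i,x_i]$ in $\fE/[P_I,\fE]$, and these sums fill the $\omega$-part of that group. So we can move $\nu(\Omega_I)$ into $[P_I,\fE]$. Repeat with every $\fb_i$ replaced by $\fE$, and so on, and pass to the limit.
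\end{proof}

The next result describes what the last Frobenius element controls. Let $\mathrm{Br}(J)$ be the group of elements of $\Phi_J$ that die when any one strand is deleted. For a full link or a presentation $\lambda$, let $\bar y_i$ be the image of $\lambda(y_i)$ in $\overline\Phi_0$, and let $W:\overline\Theta\to\overline P_I$ be the map induced by $\lambda^\circ$.

\begin{prop}\label{prop:linear}
\begin{enumerate}
\item There is a perfect $\Delta$-equivariant pairing $\overline\Phi_0\times\overline\Theta\to\F_p(\omega)$ such that, for every full link, the coefficient of $x_i$ in $W(u)$ is $\langle\bar y_i,u\rangle$.
\item Let $\#J=m\ge2$, $j=\max J$ and $J_0=J\setminus\{j\}$. Let $\lambda$ be a full link on $J$. Suppose that for each $f\in\mathrm{Br}(J_0)$ we have a full link $\lambda^f$, equal to $\lambda$ on proper subsets of $J$, with
$$\pr_{J_0}\lambda^f(y_j)=f\cdot\pr_{J_0}\lambda(y_j).$$
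Let $\nu$ be a link on $J$ equal to $\lambda^\circ$ on proper subsets. Then for some $f$ we have $(\lambda^f)^\circ\equiv\nu$ modulo $\gamma_m$ on the $y_i$ and modulo $\gamma_{m+1}$ on $\Theta$.
\end{enumerate}
\end{prop}
\begin{proof}
At first we allow $m=1$. Put $\Lambda=\Z_p[[\Phi_{J_0}]]$ and $y=\pr_{J_0}\lambda(y_j)$. The abelianization of the kernel of $\Phi_J\to\Phi_{J_0}$ is $\Lambda$-free on the $sx_j$. For $g\in\Psi_{J_0}$, let $a(g)\in\Lambda$ be the coefficient of $x_j$ in $\lambda(g)\lambda_{J_0}(g)^{-1}$. Then $a$ is a cocycle vanishing on $\Phi_{J_0}$, and $\lambda(\Omega_J)=1$ gives
\begin{equation}\label{eq:lin}
\sum_\theta c_\theta\,a(\theta)=\frac{1-y}{\#\Delta},\qquad c_\theta=\lambda_{J_0}(\partial\Omega_{J_0}/\partial\theta).
\end{equation}
Here $\theta$ runs over a basis of $\Theta$ and over the $sy_i$ with $i\in J_0$.

We claim that the linear parts of the $c_\theta$ form a basis of $\overline\Phi_{J_0}$. By Fact~\ref{f:arith}(2), the quadratic part of $\Omega_{J_0}$ is a nondegenerate bilinear form on the dual of $\overline\Psi_{J_0}$. The linear forms pulled back by $\lambda_{J_0}$ make up an isotropic subspace. If one of them kills the linear parts of all the $\partial\Omega_{J_0}/\partial\theta$ in \eqref{eq:lin}, it is also orthogonal to the complementary subspace of forms vanishing on $\overline\Phi_{J_0}$, so it is zero. Counting proves the claim.

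The right ideal $\ker(\kappa:\Lambda\to\Z_p)$ is free on the $z-\kappa(z)$, where $z$ runs over a basis of $\Phi_{J_0}$. By the claim and Fact~\ref{f:arith}(2), it is also free on the $c_\theta$.

For $m=1$, taking linear parts in \eqref{eq:lin} proves (1). The pairing is equivariant because $\Omega_\emptyset$ is an $\omega$-element.

For (2), let $u_\theta$ be the change in $a(\theta)$ on passing from $\lambda$ to $\lambda^f$, so that
\begin{equation}\label{eq:diff}
\sum_\theta c_\theta u_\theta=(1-f)y/\#\Delta.
\end{equation}
Deleting a strand $i\in J_0$ kills $u_\theta$, unless $\theta=sy_i$, in which case it kills $c_\theta$. Use Magnus expansions, and call a word \emph{complete} if it consists of exactly one letter from each strand of $J_0$.

The change in $\lambda^\circ(y_j)$ modulo $\gamma_m$ is the multilinear term of $f$ in $\gamma_{m-1}(P_{J_0})/\gamma_m$. The change in $\lambda^\circ|_\Theta$ modulo $\gamma_{m+1}$ is a $\Delta$-map from $\Theta$ to the multilinear part of $\gamma_m(P_J)/\gamma_{m+1}$. That part has as a basis the commutators $[z_1,[\dots,[z_{m-1},sx_j]]]$ with $z_1\cdots z_{m-1}$ complete. So such maps are parametrized by the coefficients of the complete words in the $u_\theta$, $\theta\in\Theta$. Both changes are additive in $f$, by the uniqueness of the solution of \eqref{eq:diff} and the formula $1-ff'=(1-f)f'+(1-f')$.

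The first change can clearly be prescribed at will. To see that both can, it suffices to work modulo $p$ with $f=[[\dots[z,z_1],\dots],z_{m-1}]$, where $z$ is a basis element of $\Phi_0$ and $z_1\cdots z_{m-1}$ is complete. The first change is then zero, and no complete word occurs on the right of \eqref{eq:diff}. Modulo $p$ the $c_\theta$ have no constant term, and the linear part of $c_{sy_i}$ is a nonzero multiple of $sx_i$. Comparing coefficients of complete words shows that $u_{sy_i}$ contains no word made of one letter from each strand of $J_0\setminus\{i\}$.

Now compare coefficients of the words $z'w$, with $z'$ a basis element of $\Phi_0$ and $w$ complete. On the right only $zz_1\cdots z_{m-1}$ occurs. On the left only the $\theta\in\Theta$ contribute, each through the coefficient of $z'$ in $c_\theta$ times that of $w$ in $u_\theta$. The former coefficients form the invertible matrix of the case $m=1$. So these $f$ generate all possible second changes.

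Choose $f$ so that the required congruences hold on $\Theta$ and on $y_j$. For $i\neq j$, let $d_i\in\gamma_{m-1}/\gamma_m$ be the difference between $(\lambda^f)^\circ(y_i)$ and $\nu(y_i)$. It is multilinear on $J\setminus\{i\}$. As both links kill $\Omega_J$, we have $\sum_{i,s}\omega(s)^{-1}[sx_i,sd_i]=0$. In the basis above, the summands involve different first letters $z_1$. So every $d_i$ is zero.
\end{proof}

\subsection{A wreath product}
Let $\Gamma=\mathcal F/\mathcal R$ be a minimal presentation, and put $d=h^1(\Gamma)$ and $c=c(\Gamma)$. Let $\Gamma^*=\mathcal F/\mathcal R^p[\mathcal R,\mathcal F]$. The kernel $Z$ of $\Gamma^*\to\Gamma$ has dimension $h^2(\Gamma)$, and $Z_0=Z\cap[\Gamma^*,\Gamma^*]$ has codimension at most $d$ in $Z$. Every central extension of $\Gamma$ by $\F_p$ receives a map from $\Gamma^*$ over $\Gamma$. Put
$$N=\Big\{((g_u)_{u\in V},v)\in(\Gamma^*)^V\rtimes V:\ \prod_ug_u\in[\Gamma^*,\Gamma^*]\Big\},\qquad Z_N=N\cap Z^V.$$
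This is a $\Delta$-group through $\Delta_1$.

\begin{prop}\label{prop:wreath}
The nilpotency class of $N$ is at most $D=Q(c+1)+1$. We have $N^{ab}\simeq V^{d+1}$ and $Z_N\subset[N,N]$. If $E\geq1$ and $t\ge10(E+d+1)$, there is a $\Delta$-map $\varphi:P_I\to N$ which sends each $x_i$ to a $(\Gamma^*)^V$-conjugate of $\sigma$ and is onto on $P_{I'}$ whenever $\#I'\ge t-E$.
\end{prop}
\begin{proof}
The lower $p$-central series of $\Gamma^*$ has at most $c+1$ layers, and the $Q$th power of the augmentation ideal of $\F_p[V]$ is zero. This bounds the class.

As $Q\ge3$, the commutators of elements such as $(g,g^{-1},1,\dots)$ and $(h,1,h^{-1},\dots)$ show that $[N,N]\supset[\Gamma^*,\Gamma^*]^V$. The quotient of $N$ by the latter group is $((\Gamma^*)^{ab}\otimes I_V)\rtimes V$, where $I_V\subset\Z[V]$ is the augmentation ideal. Since $I_V/I_V^2=V$, we get $N^{ab}=(\overline\Gamma\oplus\F_p)\otimes V$, and $Z_N$ dies there.

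The conjugate of $\sigma$ by $g\in\Gamma^*$, placed in coordinate $0$, has class $(-\bar g,1)\otimes\sigma$. So we need $t$ vectors $(-\bar g_i,1)\in\F_p^{d+1}$, any $t-E$ of which span. For random $\bar g_i$, the probability of failure is at most $p^{d+1}\binom tEp^{-(t-E)}$. This is less than $1$, because $\binom tE\le(10e)^{t/10}<p^{t/2}$.
\end{proof}

\section{Solving the embedding problem}

In \S\S\ref{ss:correct}--\ref{ss:primes}, $N$ may be any finite $\Delta$-group of class at most $D$. Let $g_N$ be the length of the $\Delta$-module $\overline N$. We fix a $\Delta$-map $\varphi:P=P_I\to N$, with kernel $\fk$, which remains onto when any $2D+g_N+1$ strands are removed. This has the following consequence.
\begin{quote}
$(*)$ If $\#I'\le D+g_N+1$, then $\gamma_\ell(N)$ is generated by the images of multilinear commutators of weight at least $\ell$ in strands outside $I'$.
\end{quote}
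Indeed, by induction on $\ell\le D$, the group $\gamma_\ell(N)/\gamma_{\ell+1}(N)$ is generated by elements $[\varphi(B),g]$ with $B$ multilinear of weight $\ell-1$ outside $I'$. For each $B$ we may write $g$ using only strands outside $I'$ that do not occur in $B$.

\subsection{The Correction Theorem}\label{ss:correct}
Fix $J\subset I$ of size $m$, with $1\le m\le D+1$. Let $\cJ$ be the family of subsets $J'\ne J$ of $I$ of size at most $m$. Each of them misses a strand of $J$.

\begin{Theorem}\label{th:correct}
Let $\nu$ be a link on $I$, and let $\nu'$ be a link on $J$ equal to $\nu$ on proper subsets of $J$. Assume $\nu'\equiv\nu_J$ modulo $\gamma_m$ on the $y_i$ and modulo $\gamma_{m+1}$ on $\Theta$. If $J=\{i\}$, assume also that the letter $x_i$ has the same exponent sum in $\nu'(y_i)$ and $\nu(y_i)$. Then there is a link $\nu''$ on $I$ with
$$\nu''_J=\nu',\qquad\nu''_{J'}=\nu_{J'}\ \text{ for }J'\in\cJ,\qquad\varphi\nu''=\varphi\nu.$$
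\end{Theorem}

The permitted changes to $\nu|_\Theta$ and to $\nu(y_i)$ are, respectively, the elements of
$$\fa=\fk\cap\bigcap_{J'\in\cJ}\ker\pr_{J'},\qquad\fa_i=\fk\cap\bigcap_{J'\in\cJ,\ i\in J'}\ker\pr_{J'}.$$
For $m\le\ell\le\infty$, with $\gamma_\infty=1$, put $\fa^\ell=\fa\cap\pr_J^{-1}(\gamma_\ell)$. Put $\fa_i^\ell=\fa_i\cap\pr_J^{-1}(\gamma_\ell)$ for $i\in J$, and $\fa_i^\ell=\fa_i$ for $i\notin J$. Let $\fE^\ell$ be generated by the $[sx_i,a]$ with $a\in\fa_i^\ell$. The definitions give
$$[P,\fa^\ell]\subset\fE^\ell\subset\fa^{\ell+1}.$$
So $\fE^\ell$ is normal and $\fE^\ell/\fE^{\ell+1}$ is central. Also $[\ker\pr_J,\fa]\subset\fE^\infty$.

Let $\fL=\bigoplus\fL_\ell$ be the graded Lie algebra of $P_J$. We use the same symbol for a commutator in the letters and for its Lie monomial. Let $i\in J$, and let $B$ be a commutator of weight $\ell\ge m$ in $P_J$ involving every strand of $J\setminus\{i\}$. By $(*)$ there is a product $B'$ of multilinear commutators of weight at least $\ell$, in strands outside $J$, with $\varphi(B')=\varphi(B)$. Then
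$$B^\sharp:=BB'^{-1}\in\fa_i^\ell,\qquad\pr_JB^\sharp=B.$$
Hence $\fa_i^\ell/\fa_i^{\ell+1}$ is identified with the span of these $B$ in $\fL_\ell$.

Let $\cT_\ell\subset\fL_1\otimes\fL_\ell$ be spanned by the $x\otimes B$ such that the letter $x$ and the monomial $B$ together involve every strand of $J$. We obtain a $\Delta$-linear map
$$\beta:\cT_\ell\to\fE^\ell/\fE^{\ell+1},\qquad x\otimes B\mapsto[x,B^\sharp].$$
Its composite with $\pr_J$ is the bracket $\cT_\ell\to\fL_{\ell+1}$.

\begin{lemm}\label{lem:key}
Let $\xi\in\cT_\ell$ have bracket zero. If $\ell=1$, assume that $\xi$ has no terms $x\otimes x$. Then $\beta(\xi)=0$.
\end{lemm}
\begin{proof}
\underline{Generators of the kernel.} Write $A\in\fL$ as $\sum_xxA_x$ in the enveloping algebra, and put $A*B=\sum_xx\otimes(A_x\cdot B)\in\fL_1\otimes\fL$, using the adjoint action. This element has bracket $[A,B]$, and
$$[A,B]*C=A*[B,C]-B*[A,C].$$
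Modulo the span of the $T*T$, the map $*$ is therefore an alternating $2$-cocycle. As $\fL$ is free, it is a linear function of $[A,B]$. So the $T*T$ span the kernel of the bracket.

The symmetric expression $\langle A,B\rangle=A*B+B*A$ satisfies $\langle[A,B],C\rangle=\langle A,[B,C]\rangle$, so for monomials we may bring any chosen letter to the first position. As $\ell+1>m$, some strand is repeated. It is thus enough to show that $\beta$ kills:
\begin{enumerate}
\item[(a)] $\langle x,B\rangle$, where $x$ is a letter and the monomial $B$ involves all of $J$;
\item[(b)] $T*T$, where the monomial $T$ involves all of $J$ and has weight greater than $m$;
\item[(c)] $T*T$, where $m\ge2$ and $T=[g,x]$ is multilinear on $J$, with $x$ a letter.
\end{enumerate}

\underline{Two congruences.} Fix a letter $x$ of a strand $i\in J$. Choose a set $H$ of at most $g_N$ strands outside $J$, and $h\in P_H$ with $\varphi(h)=\varphi(x)$. Put $\tilde x=xh^{-1}$, so that $\tilde x\in\fk$ and $\pr_J\tilde x=x$.

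Let $B$ be a commutator in $P_J$ involving all of $J$. Choose $B'$ in strands outside $J\cup H$. Then
\begin{equation}\label{eq:one}
[\tilde x,B]\equiv[x,B^\sharp]\bmod\fE^\infty.
\end{equation}
Indeed, $B^\sharp\in\fa_{i'}$ for $i'\in H$, so $[h,B^\sharp]\in\fE^\infty$. To see that $[\tilde x,B']\in\fE^\infty$, apply Fact~\ref{f:comm}(2) with $A=\nc{\tilde x}$ to each factor of $B'$. A set $J'\in\cJ$ containing one strand of that factor either misses another, or is exactly its set of strands, in which case $\pr_{J'}\tilde x=1$.

Next let $A$ be a commutator in the letters of $J$. Let $\tilde T$ be a commutator in these letters and $\tilde x$, in which $\tilde x$ occurs, and let $T$ be obtained by replacing $\tilde x$ by $x$. Suppose that the total weight of $A$ and $\tilde T$ is $\ell+1$, and that $A$ involves all of $J$. We claim
\begin{equation}\label{eq:two}
[A,\tilde T]\in\fE^\ell\quad\text{and its class modulo $\fE^{\ell+1}$ is }\beta(A*T).
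\end{equation}
Regard $\tilde x$ as an additional free generator. Consider a commutator $[z,U]$ of weight $l+1>m$ involving all of $J$, where $z$ is a generator and $U$ contains $\tilde x$. If $z$ is a letter of the strand $i'$, then $U$ maps into $\fa_{i'}^l$. If $z=\tilde x$, then $U$ maps into $\fa^l$. In both cases $[z,U]$ maps into $\fE^l$. By Fact~\ref{f:comm}(1), $[A,\tilde T]$ lies in $\fE^\ell$, and its class depends only on its leading Lie term. That term is $\sum_z[z,A_z\cdot\tilde T]$, which proves \eqref{eq:two}.

\underline{Case (a).} By \eqref{eq:one} and \eqref{eq:two}, $\beta\langle x,B\rangle$ is the class of $[\tilde x,B][B,\tilde x]=1$.

\underline{Case (b).} Form $\tilde T$ by replacing one letter $x$ of a repeated strand by $\tilde x$. Then $\tilde T\in\fa$ and $T\tilde T^{-1}\in\ker\pr_J$. So $[T,\tilde T]\in\fE^\infty$, and \eqref{eq:two} gives $\beta(T*T)=0$.

\underline{Case (c).} Put $\tilde T=[g,\tilde x]\in\fa_i$, $u=[x,\tilde x]$ and $v=[x,\tilde T]\in\fa$. Expanding ${}^gu=[Tx,\tilde T\tilde x]$ gives the exact identity
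$${}^gu={}^Tv\cdot{}^{T\tilde T}u\cdot[T,\tilde T]\cdot{}^{\tilde T}[T,\tilde x].$$
Work modulo $\fE^\infty$. The element $u$ lies in $\fk\cap\ker\pr_J$ and dies when the strand $i$ is deleted. By Fact~\ref{f:comm}(2), $u$ commutes with $\nc g$, which contains $T$, $\tilde T$ and $v$. So $u$ cancels from the identity. Since $\tilde T\equiv T^\sharp\bmod\fa_i^\infty$, \eqref{eq:one} gives $[T,\tilde x]\equiv v^{-1}$. Finally ${}^Tv\equiv{}^{\tilde T}v$, because $T^{-1}\tilde T\in\ker\pr_J$. Hence $[T,\tilde T]\equiv1$, and \eqref{eq:two} gives $\beta(T*T)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:correct}]
Suppose $\nu_J\equiv\nu'$ modulo $\gamma_\ell$ on the $y_i$ and modulo $\gamma_{\ell+1}$ on $\Theta$, for some $\ell\ge m$. We raise $\ell$ by one using permitted changes. The theorem then follows by compactness.

The difference at $y_i$ is an element $d_i\in\fL_\ell$ whose monomials involve all of $J\setminus\{i\}$. Multiply $\nu(y_i)$ by a lift of $d_i$ to $\fa_i^\ell$. The difference on $\Theta$ is a $\Delta$-map from $\Theta^{ab}$ to the bracket of $\cT_\ell$. Lift it to a $\Delta$-map $\eta:\Theta^{ab}\to\cT_\ell$, with no terms $x\otimes x$ if $\ell=1$. By projectivity we can change $\nu|_\Theta$ so that, modulo $\fE^{\ell+1}$, it is multiplied by $\beta\eta$.

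The two congruences now hold with $\ell+1$ in place of $\ell$. The new $\nu(\Omega_I)$ lies in $\fE^\ell$ and has class $\beta(\xi)$, where
$$\xi=\eta(\Omega_\emptyset)-e_\omega\sum_{i\in J} x_i\otimes d_i.$$
Here $\Omega_\emptyset$ is read in $\Theta^{ab}$. The bracket of $\xi$ is the class of $\nu'(\Omega_J)=1$. If $\ell=1$, the hypothesis on exponent sums shows that $\xi$ has no terms $x\otimes x$. By Lemma~\ref{lem:key}, $\nu(\Omega_I)\in\fE^{\ell+1}$. Lemma~\ref{lem:absorb}, with $\fb_i=\fa_i^{\ell+1}$, turns $\nu$ into a link without disturbing the congruences.
\end{proof}

\subsection{Choosing the primes}\label{ss:primes}
Fix $y_1^0,\dots,y_t^0\in\Phi_0\cap\ker\kappa$. We identify an ordered set of $t$ primes with $I$.

\begin{prop}\label{prop:limit}
There is a nonempty set $\cS$ of full links on $I$ with the following properties.
\begin{enumerate}
\item Each $\lambda\in\cS$ is a limit of presentations for sets of $t$ primes, and $\pr_\emptyset\lambda(y_i)=y_i^0$.
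\item Let $\lambda\in\cS$, $\#J\ge2$, $j=\max J$, $J_0=J\setminus\{j\}$ and $f\in\mathrm{Br}(J_0)$. Then some $\lambda^f\in\cS$ equals $\lambda$ on every $J'\not\supset J$ and has $\pr_{J_0}\lambda^f(y_j)=f\cdot\pr_{J_0}\lambda(y_j)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $b\geq1$ and $[b]=\{1,\dots,b\}$. For each $J$ with $\#J\ge2$, take a function $f_J:[b]^J\to\mathrm{Br}(J_0)$, to be specified below. Use Proposition~\ref{prop:add} to choose primes $q_{1,1},\dots,q_{1,b},q_{2,1},\dots,q_{t,b}$ in this order. For $q_{j,n_j}$ prescribe
$$y=\Big(\prod_{J:\ \max J=j}\ \prod_{(n_i)\in[b]^{J_0}}f_J\big((n_i)_{i\in J}\big)\Big)\,y_j^0,$$
up to an error in the $b$th term of the lower $p$-central series. Each factor is written in the strands of the primes $q_{i,n_i}$, and the sets $J$ are taken in a fixed order, larger sets first. As $\kappa(y)=1$, the norms of the primes tend to $1$ in $\Z_p$ as $b\to\infty$.

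Each $\mathbf n\in[b]^I$ gives a presentation $\lambda$ for $\{q_{i,n_i}\}$ and values $f_J(\mathbf n)$. Taking $\mathbf n$ uniformly at random gives a probability measure on the compact metrizable space of tuples $(\lambda,(f_J)_J)$. Take a weak limit along a sequence $b\to\infty$, and let $\cS$ be the projection of its support. Then (1) holds. On the support, $\pr_{J_0}\lambda(y_j)$ is $f_J$ times a fixed product of elements $f_{J'}$ with $J'\subsetneq J$, times $y_j^0$.

Now choose all values of the $f_J$ independently at random for Haar measure. Put $m=\#J$. There are at most $2^{mb^{m-1}}$ subsets of $[b]^J$ of the form $Y=\bigcap_{i\in J}Y_i$, where membership in $Y_i$ does not depend on $n_i$. Let $O\subset\mathrm{Br}(J_0)$ be open and closed, and let $\epsilon>0$. By Hoeffding's inequality, we have
$$\big|\#(Y\cap f_J^{-1}O)-\mathrm{vol}(O)\,\#Y\big|\le\epsilon b^m\quad\text{for all such }Y,$$
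except with probability at most $2^{mb^{m-1}+1}\exp(-2\epsilon^2b^m)$. By Borel--Cantelli we can choose the functions so that, for each $J$, $O$ and $\epsilon$, this holds for all large $b$.

If $J'\not\supset J$, then $\lambda_{J'}$ and $f_{J'}$ do not depend on $n_i$ for some $i\in J$. So in the limit $f_J$ is Haar distributed and independent of the family $(\lambda_{J'},f_{J'})_{J'\not\supset J}$. The support of their joint law is therefore a product with factor $\mathrm{Br}(J_0)$. By compactness it is the image of the support of the limit measure. This proves (2).
\end{proof}

\begin{Theorem}\label{th:realize}
Let $\lambda\in\cS$, and let $\nu$ be a link with $\nu\equiv\lambda^\circ$ modulo $\gamma_2$ on $\Theta$. Then there are a set $S$ of $t$ primes and a presentation $\lambda'$ for $S$, with the same $W$ and $\bar y_i$ as $\lambda$, such that $\varphi\lambda'^\circ=\varphi\nu$.
\end{Theorem}
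\begin{proof}
The substitution $y_i\mapsto y_ix_i^{a_i}$ fixes $r_i$, and for a presentation it only changes the choice of Frobenius. Apply one such substitution to all of $\cS$, so that $x_i$ has the same exponent sum in $\lambda(y_i)$ and $\nu(y_i)$ for every $i$. Proposition~\ref{prop:limit} remains true.

Run through the nonempty sets $J$ of size at most $D+1$, in order of increasing size. We change $\lambda$ within $\cS$, and change $\nu$ without changing $\varphi\nu$, so that $\lambda^\circ$ and $\nu$ agree on all sets treated so far. If $\#J=1$, the hypotheses of Theorem~\ref{th:correct} already hold for $\nu'=\lambda_J^\circ$. If $\#J\ge2$, Propositions~\ref{prop:limit}(2) and~\ref{prop:linear}(2) let us arrange them by replacing $\lambda$ with some $\lambda^f$. Theorem~\ref{th:correct} then changes $\nu$ so that $\nu_J=\lambda_J^\circ$. Neither change affects the earlier sets.

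At the end, the differences between $\nu$ and $\lambda^\circ$ die under $\pr_J$ whenever $\#J\le D$. So they lie in $\gamma_{D+1}\subset\fk$, and $\varphi\lambda^\circ=\varphi\nu$. All members of $\cS$ have the same $\bar y_i$, and hence the same $W$ by Proposition~\ref{prop:linear}(1). The required conditions are open, so any presentation close enough to $\lambda$ will do.
\end{proof}

\subsection{Stopping the tower}

\begin{Theorem}\label{th:tower}
Let $k$ be a field of the tower of Proposition~\ref{prop:base}. Put $r=r(k)$, $\rho=\rho(k)$ and $\delta=\delta(k)$. Let $\Gamma\ne1$ be a finite $p$-group with $d=h^1(\Gamma)$ and $c=c(\Gamma)$. Assume
$$r\ge60Qc+21d+2\rho,\qquad\Def(\Gamma)\le Qr-1-\delta p(d+1).$$
Then $\Gamma$ is the $p$-class tower group of infinitely many extensions $F/k$ of degree $Q$. They split at the infinite places, and ramify only above $\ell_0$ and at $t=20Q(c+1)+20d+50+\rho$ further primes not dividing $p$.
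\end{Theorem}
\begin{proof}
Take $N$, $D$ and $\varphi$ from Proposition~\ref{prop:wreath}, with $E=2D+d+2$. This is allowed since $t=10(E+d+1)+\rho$. As $g_N=d+1$, the standing hypothesis of this section holds. Note that $r\ge t+\rho+d+3$. Fix a set $I_1$ of $d+1$ strands whose images generate $N$. Put $I_0=I_1$ if $\delta=1$, and $I_0=\emptyset$ if $\delta=0$.

\smallskip\noindent
\underline{Step 1: the Frobenius elements to first order.}
Let $\mathcal I\subset\overline\Psi_\emptyset$ be generated by the inertia groups, and put $U=\mathcal I\cap\overline\Theta$. Class field theory identifies $\overline\Theta$ with the $\Sigma$-units of $K$ modulo $p$th powers, and $U$ with $V_K$. Let $X_0=\ker(\overline P\to\overline N)$. We choose the $y_i^0\in\Phi_0\cap\ker\kappa$ so that:
\begin{enumerate}
\item[(i)] $W(\overline\Theta)\subset X_0$;
\item[(ii)] $W(U)\supset X_0^{\Delta_2}$;
\item[(iii)] the $\bar y_i$ with $i\notin I_1$ span $\Cl_{K_1}/p$ over $\F_p$.
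\end{enumerate}
By Proposition~\ref{prop:linear}(1), choosing the $\bar y_i$ is the same as choosing the $\Delta$-map $W$. Let $\Theta_1\subset\overline\Theta$ be the annihilator of the image of $\ker\kappa$, and let $\Theta_2$ be the annihilator of $\ker(\overline\Phi_0\to\Cl_{K_1}/p)$. Then $\Theta_1$ is $\omega$-isotypic of dimension at most $2$. The space $\Theta_2$ has dimension $\rho$ and no $\omega$-part, because $k$ has class number prime to $p$.

Put $W=0$ on $\Theta_1$, so that the $\bar y_i$ lift to $\ker\kappa$. On $\Theta_2$, choose the components of $W$ outside $I_1$ to get (iii), and then those in $I_1$ so that $W(\Theta_2)\subset X_0$. By \eqref{eq:units}, a complement of $U\cap(\Theta_1\oplus\Theta_2)$ in $U$ contains each simple module trivial on $\Delta_2$ at least $r-\rho-3\ge t$ times. Map it onto $X_0^{\Delta_2}$, and extend $W$ by zero.

Fix $\lambda\in\cS$. By Fact~\ref{f:proj}, the image of $\Omega_\emptyset$ in $\Theta^{ab}$ is a nonzero multiple of an $\omega$-element $w$ generating a free factor of $\Theta$. (If the image is zero, take $w=1$.) The $\Delta$-group $\Theta'=\Theta/\nc w$ is free. Abelianizing $\lambda^\circ(\Omega_I)=1$ shows that $\lambda^\circ(w)\in\gamma_2$.

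\smallskip\noindent
\underline{Step 2: the prescribed values.}
Filter the space $M=\F_p^V$ of functions on $V$ by the subspaces $M_j$ of polynomial functions of degree less than $j$. Thus $M=M_l$, where $l=p$ for odd $p$ and $l=3$ for $p=2$, and $M_{l-1}$ consists of the functions of sum zero. The quotients $A_j=M_j/M_{j-1}$ are simple $\Delta$-modules on which $V$ acts trivially. Fix a $\Delta$-splitting $M=\bigoplus A_j$.

Let $A_j'$ and $A_j''$ be the images in $A_j$ of $M_j\cap(\sigma-1)M$ and $M_j\cap M^\sigma$. One checks directly that $A_1$ is trivial, that $A_j''\ne A_j$ for $j>1$, that $A_j\simeq V$ exactly when $j=l-1$, and that $\dim A'_{l-1}=1$.

Let $B_j=\{b\in\Hom_\Delta(\overline P,A_j):b(x_i)\in A_j'\text{ for all }i\}$, of dimension $t\dim A'_j$. Consider the maps
\begin{align}
B_j&\to\Hom_\Delta(U,A_j),&b&\mapsto b\circ W,\label{eq:m1}\\
\Hom_\Delta(\Cl_K,A_j)&\to(A_j/A_j'')^{I\setminus I_0},&b_0&\mapsto(b_0(\bar y_i))_i.\label{eq:m2}
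\end{align}
By (i) and (ii), the kernel of \eqref{eq:m1} consists of the $b\in B_j$ that factor through $\overline N=\F_p^{d+1}\otimes V$. It is zero for $j\neq l-1$. It has dimension $d+1$ for $j=l-1$, since the classes of the $\varphi(x_i)$ span $\F_p^{d+1}\otimes\sigma$.

Choose maximal subspaces $C_j'\subset\Hom_\Delta(\Theta',A_j)$ and $C_j''\subset A_j^{I\setminus I_0}$ which inject into the cokernels of \eqref{eq:m1} and \eqref{eq:m2} respectively. Put $C_j=C_j'\oplus C_j''$. By \eqref{eq:units},
$$\dim\Hom_\Delta(U,M)-\dim\Hom_\Delta(\Cl_K,M)=\dim\Hom_\Delta(\mathcal O_K^\times,M)=Qr-2+2\delta.$$
Passing from $\Theta$ to $\Theta'$ costs at most $\dim\Hom_\Delta(\F_p(\omega),M)=2\delta$ dimensions in all. Put $e=\dim(\sigma-1)M=\dim M/M^\sigma\le p$. Then
\begin{align*}
\sum_j\dim C_j&\ge(Qr-2)+(d+1)-te+(t-\#I_0)e\\
&\ge Qr-1+d-\delta p(d+1)\ \ge\ h^2(\Gamma).
\end{align*}
Also $\dim C_1\ge r-1-t\ge d$. So there is an injective linear map
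$$\iota:\Hom(Z,\F_p)\to\bigoplus_jC_j\subset\Hom_\Delta(\Theta',M)\oplus M^{I\setminus I_0}$$
sending the annihilator of $Z_0$ into $C_1$. Dually, $\iota$ is given by a $\Delta$-map $\vartheta:\Theta'\to Z^V$ and elements $\vartheta_i\in Z^V$ for $i\notin I_0$. As $M_1\subset M_{l-1}$, all their values lie in $Z_N$.

\smallskip\noindent
\underline{Step 3: a link with these values.}
Put $\fz=\varphi^{-1}(Z_N)$. The group $P$ maps onto $N\times_{N^{ab}}P^{ab}$. By (i) and projectivity there is a $\Delta$-map $\nu:\Theta'\to\fz$ which lifts $\vartheta$ and agrees with $\lambda^\circ$ modulo $\gamma_2$. Extend it to $\Psi_I$ by killing $\Phi_0$, fixing the $x_i$, and choosing $\nu(y_i)\in\fz$ with $\varphi\nu(y_i)=\vartheta_i$ for $i\notin I_0$. Then $\nu(\Omega_\emptyset)\in[\fz,\fz]$, so $\nu(\Omega_I)\in[P,\fz]$. We show that we can arrange $\nu(\Omega_I)\in[P,\fk]$.

If $\delta=0$, then $\Delta_2$ acts trivially on $N$, while $\omega$ is nontrivial on $\Delta_2$. So the $\omega$-element $\nu(\Omega_I)$ lies in $\fk$, and its class in $H_2(N,\Z_p)=(\fk\cap\gamma_2)/[P,\fk]$ is zero.

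If $\delta=1$, put $\fz_0=\fz$ and $\fz_{a+1}=\fk[P,\fz_a]$. This sequence reaches $\fk$. The commutator map $P\times\fz_a\to[P,\fz_a]/[P,\fz_{a+1}]$ is bilinear and kills $\fk$ in the first variable, and $P=\fk P_{I_0}$. As in Lemma~\ref{lem:absorb}, multiplying the $\nu(y_i)$ with $i\in I_0$ by elements of $\fz_a$ moves $\nu(\Omega_I)$ from $[P,\fz_a]$ into $[P,\fz_{a+1}]$. We do this for each $a$.

In both cases Lemma~\ref{lem:absorb}, with $\fb_i=\fk$, now turns $\nu$ into a link without changing $\varphi\nu$.

\smallskip\noindent
\underline{Step 4: the field.}
Theorem~\ref{th:realize} gives a set $S$ and a presentation, which we rename $(\lambda,\pi)$. Extend $\varphi$ to $\Phi_S$ by $\varphi(\Phi_0)=1$. Then $\varphi\lambda$ sends $\Psi_\emptyset$ and the $y_i$ into $Z_N$, and $\varphi(x_i)^p=1$. By Fact~\ref{f:arith}(3), $\varphi$ induces a surjection
$$\cG_S\rtimes\Delta\to(N/Z_N)\rtimes\Delta_1\subset\Gamma^V\rtimes(V\rtimes\Delta_1).$$
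Let $F$ be the fixed field of the stabilizer of $0\in V$, so that $[F:k]=Q$. The coordinate at $0$ maps this stabilizer onto $\Gamma$, and so defines a $\Gamma$-extension $L/F$.

Up to conjugacy, the decomposition group at $v\in\Sigma$ maps into $\Delta_1$. At $q_i\in S$, the decomposition and inertia groups both map onto $\langle\varphi(x_i)\rangle$, which acts freely on $V$. In both cases every place of $F$ above the given place splits in $L$. So $L/F$ is unramified, and $F/k$ has the stated local behavior. Enlarging $\Sigma$ gives infinitely many different $F$.

\smallskip\noindent
\underline{Step 5: $L=L_p(F)$.}
Let $\Gamma'$ be a central extension of $\Gamma$ by $\F_p$. Fix a map $\Gamma^*\to\Gamma'$ over $\Gamma$, and let $\varepsilon:Z\to\F_p$ be its restriction. Suppose that $\Gal(L_p(F)/F)\to\Gamma$ lifts to $\Gamma'$. Inducing the lift to $k$ gives a homomorphism
$$\psi:\cG_S\rtimes\Delta\to\Gamma'^V\rtimes(V\rtimes\Delta_1)$$
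above that of Step 4. After conjugating by an element of $M$, it sends $\Delta$ to $\Delta_1$. On $\Phi_S$, the map $\psi\pi$ then differs from the map induced by $\varphi$ by a $\Delta$-equivariant cocycle $a:\Phi_S\to M$.

Since the lift is unramified, $\psi$ kills the inertia groups of $\cG_S$ above $\Sigma$. At $q_i$, the image of inertia has order $p$ and commutes with the image of Frobenius. As $M$ is free over $\F_p[\langle\sigma\rangle]$, this gives
\begin{equation}\label{eq:system}
\begin{gathered}
(a\lambda+\varepsilon\vartheta)|_{\mathcal I}=0,\qquad a(x_i)\in(\sigma-1)M\quad(i\in I),\\
a(\lambda(y_i))+\varepsilon\vartheta_i\in M^\sigma\quad(i\notin I_0).
\end{gathered}
\end{equation}
Here $\vartheta$ is extended by zero on $\Phi_0$. These conditions are linear in $(a,\varepsilon)$. We claim that their solution space has dimension at most $d+1$.

Filter this space by the condition that $a$ and $\iota(\varepsilon)$ take values in $M_j$. Reducing such a solution modulo $M_{j-1}$ gives a $\Delta$-map $(b_0,b):\overline\Phi_0\oplus\overline P\to A_j$ and an element $(e',e'')\in C_j'\oplus C_j''$. The second condition in \eqref{eq:system} gives $b\in B_j$. The first gives $bW+e'=0$ on $U$. By the choice of $C_j'$, we have $e'=0$, and $b$ factors through $N$.

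As $Z_N\subset[N,N]$, the map $b$ kills $\lambda(\Psi_\emptyset)$ and the $\lambda(y_i)$. The first condition now says that $b_0$ is unramified, that is, $b_0\in\Hom_\Delta(\Cl_K,A_j)$. By the third condition and the choice of $C_j''$, we have $e''=0$ and $b_0(\bar y_i)\in A_j''$ for $i\notin I_0$. By (iii), the image of $b_0$ is a submodule contained in $A_j''$. So $b_0=0$ if $j>1$. For $j=1$ we have $b_0=0$ because $k$ has class number prime to $p$. Thus the $j$th graded piece embeds in the kernel of \eqref{eq:m1}, which proves the claim.

Now take $\Gamma'=\Gamma\times\F_p$, with the map $\Gamma^*\to\Gamma\times\{0\}$. Each unramified $\F_p$-character of $F$ gives a solution $(a,0)$, whose cohomology class corresponds to that character under Shapiro's lemma. The coboundary of the indicator function of $0\in V$ is a further nonzero solution, with trivial class. Since $L/F$ already supplies $d$ independent characters, the claim has two consequences: $\Gal(L_p(F)/F)$ has exactly $d$ generators, and every solution has $\varepsilon=0$.

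If $L\ne L_p(F)$, some central extension $\Gamma'$ as above is a quotient of $\Gal(L_p(F)/F)$. Then $\varepsilon=0$, so $\Gamma'\simeq\Gamma\times\F_p$, which needs $d+1$ generators. This is a contradiction.
\end{proof}

It remains to deduce the statements of the Introduction.

\begin{proof}[Proof of the Theorem]
If $[F:k_0]=n$ is a power of $p$, then $\delta(F)=\delta(k_0)$ and $r(F)\le n\,r(k_0)$. So the necessary conditions follow from \eqref{eq:sh}.

Conversely, write $n=Qp^j$ and take $k=k_j$, so that $Qr=n\,r(k_0)$ and $\rho\le\rho_0$. The second hypothesis of Theorem~\ref{th:tower} is our assumption on $\Def(\Gamma)$. By \eqref{eq:gs} we have $d<2+2\sqrt{Qr}$, so the first hypothesis holds once $n\ge Cc$ for a suitable $C=C(p,k_0)$. At most $t+j\rho_0+[k_0:\Q]$ primes of $k_0$ ramify in $F$. Those above $\ell_0$ are tame, as $\ell_0>Q-1$ and $\ell_0\neq p$.
\end{proof}

\begin{proof}[Proof of the Corollary]
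By \eqref{eq:sh}, $\tau_p(\Gamma)\ge\Def(\Gamma)$. The inequality is strict for odd $p$, since a field containing $\mu_p$ is then totally complex. Parts (1) and (2) follow from the Theorem with $k_0=\Q$, from \eqref{eq:gs}, and from the standard bound $h^2(\Gamma)\le a(a+1)/2$ for $\#\Gamma=p^a$.

For (3), there are totally real fields of odd class number in every odd degree, by Ho, Shankar and Varma \cite{HSV}. For the odd primes $p$ in (3), every layer of the cyclotomic $\Z_2$-extension of $\Q$ has class number prime to $p$, by Fukuda and Komatsu \cite{FK}. In both cases the base $p$ logarithms of the degrees are dense modulo $1$. So there is a finite set of these fields $k_0$ such that every interval $[X,(1+\epsilon/2)X]$ with $X$ large contains a number $p^a[k_0:\Q]$. Apply the Theorem with
$$X=\Def(\Gamma)+1+p(h^1(\Gamma)+1)+C'c(\Gamma),$$
where $C'$ is large in terms of this finite set, and use \eqref{eq:gs}. Finally, $\Def((\Z/p)^m)=m(m-1)/2$.
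\end{proof}

\begin{thebibliography}{99}
\bibitem{BNS} L. Babai, N. Nisan, M. Szegedy, \emph{Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs}, J. Comput. System Sci. 45 (1992).
\bibitem{CST} J. Conant, R. Schneiderman, P. Teichner, \emph{Milnor invariants and twisted Whitney towers}, J. Topol. 7 (2014).
\bibitem{FK} T. Fukuda, K. Komatsu, \emph{Weber's class number problem in the cyclotomic $\Z_2$-extension of $\Q$, III}, Int. J. Number Theory 7 (2011).
\bibitem{HMR} F. Hajir, C. Maire, R. Ramakrishna, \emph{On Ozaki's theorem realizing prescribed $p$-groups as $p$-class tower groups}, Algebra Number Theory 18 (2024).
\bibitem{HSV} W. Ho, A. Shankar, I. Varma, \emph{Odd degree number fields with odd class number}, Duke Math. J. 167 (2018).
\bibitem{Kim} K.-S. Kim, \emph{Maximal unramified $p$-extensions with prescribed Galois groups: a quantitative refinement of Ozaki's theorem}, arXiv:2609.22766.
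\bibitem{Ko} H. Koch, \emph{Galois Theory of $p$-Extensions}, Springer, 2002.
\bibitem{La} J. Labute, \emph{Classification of Demushkin groups}, Canad. J. Math. 19 (1967).
\bibitem{Le} J. Levine, \emph{Addendum and correction to: Homology cylinders: an enlargement of the mapping class group}, Algebr. Geom. Topol. 2 (2002).
\bibitem{MS} C. Maire, K. Sankara, \emph{On $S$-split $p$-Hilbert class field towers with prescribed Galois groups}, Int. J. Number Theory (2026), arXiv:2508.07946.
\bibitem{Mo} M. Morishita, \emph{Knots and Primes}, Springer, 2012.
\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.
\bibitem{Oz} M. Ozaki, \emph{Construction of maximal unramified $p$-extensions with prescribed Galois groups}, Invent. Math. 183 (2011).
\bibitem{Sh} I. R. Shafarevich, \emph{Extensions with prescribed ramification points}, Publ. Math. IH\'ES 18 (1963).
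\bibitem{Sm} A. Smith, \emph{$2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture}, arXiv:1702.02325.
\end{thebibliography}
\end{document}
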